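\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\n}{\mathsf n}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp rates in the strong propagation of chaos\\ for particles with nearly stable jumps}
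\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ particles that fire at position-dependent rates. A firing particle makes a main jump and sends the others a common kick, which is scaled by $N^{-1/\alpha}$ and attracted to a stable law of index $\alpha\in(0,2)\setminus\{1\}$. L\"ocherbach, Loukianova and Marini coupled this system with a conditional McKean--Vlasov equation driven by a common stable process. Their error bound holds at fixed times, before the first big jump, and without main jumps if $\alpha>1$. We remove these three restrictions and determine the rate. If $\gamma$ is the second-order tail exponent of the kicks, the error in the uniform norm is at most of order $N^{-1/2}+N^{-\gamma/\alpha}+N^{1-\lceil\alpha\rceil/\alpha}$, with a logarithm when the last two exponents agree. No coupling does better over the class of models, even at a single time. Only for $\alpha=4/3$ does the upper bound lose an arbitrarily small power of $N$. For $\alpha>1$ the proof uses an anticipating coupling, obtained from divergence-free vector fields on Poisson space.
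\end{abstract}

\section{Introduction}

This article concerns the speed at which a particle system with heavy-tailed interactions approaches its mean field limit. The system is the Markov process $X^N=(X^{N,1},\dots,X^{N,N})$ on $\R^N$ whose generator maps $\varphi$ to
\[
\sum_{i=1}^N b(x^i,\mu^x)\,\partial_i\varphi(x)
+\sum_{i=1}^N f(x^i)\int\nu(du)\Big[\varphi\Big(x+\psi(x^i,\mu^x)e_i+\frac{u}{N^{1/\alpha}}\sum_{j\ne i}e_j\Big)-\varphi(x)\Big].
\]
Here $\mu^x=N^{-1}\sum_j\delta_{x^j}$ and $(e_j)$ is the canonical basis. Particle $i$ fires at rate $f(x^i)$. It then makes a \emph{main jump} $\psi$, while the other particles share a \emph{collateral jump} whose law $\nu$ is attracted to an $\alpha$-stable law. In a neural network, these jumps model the hyperpolarization of a spiking neuron and its effect on the other neurons.

L\"ocherbach, Loukianova and Marini \cite{LLM} identified the limit as
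\begin{equation}\label{eq:limit}
\begin{split}
\bar X^i_t=X^i_0&+\int_0^t b(\bar X^i_s,\bar\mu_s)\,ds
+\int_{[0,t]\times\R_+}\psi(\bar X^i_{s-},\bar\mu_{s-})\one_{\{z\le f(\bar X^i_{s-})\}}\bar\pi^i(ds,dz)\\
&+\int_0^t\bar\mu_{s-}(f)^{1/\alpha}\,dS_s,
\qquad\qquad \bar\mu_t=\mathcal L(\bar X^1_t\mid S_u,\ u\le t).
\end{split}
\end{equation}
The $\bar\pi^i$ are independent Poisson measures, and the $\alpha$-stable process $S$ is common to all particles. Their main result \cite[Theorem 2.14]{LLM} gives the Wasserstein convergence of the time marginals. It also bounds the error of a coupling at a fixed time $t$, on the event that $S$ has made no jump larger than $K$ before $t$. The constant grows exponentially in a power of $K$. For $\alpha>1$ they require $\psi\equiv0$, already for the well-posedness of \eqref{eq:limit}.

We allow main jumps for every $\alpha\ne1$ and cut no jumps. For $\alpha>1$, outside two borderline cases described in Section \ref{sec:results}, we construct a coupling with
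\begin{equation}\label{eq:intro}
\E\sup_{t\le T}|X^{N,i}_t-\bar X^i_t|\le C\big(N^{-1/2}+N^{-\gamma/\alpha}+N^{1-2/\alpha}\big),
\end{equation}
where $\gamma$ is the second-order tail exponent of $\nu$. For $\alpha<1$ the same holds with $N^{1-1/\alpha}$ as last term, in the concave distance of \cite{LLM}. We also prove matching lower bounds. For example, when $\gamma$ is large, the exponent of \cite[Remark 2.16]{LLM} improves from $4/45$ to $1/3$ at $\alpha=3/2$, and from $1/5$ to $1/2$ at $\alpha=1/2$.

The proof has three parts. First, the common noise in \eqref{eq:limit} translates all particles by one and the same path. The flow $\bar\mu$ is a Lipschitz functional of this path, so \eqref{eq:limit} reduces to a scalar path-dependent equation in which main jumps no longer appear. Second, the firing rate of the finite system is given by the same functional of the sum of the collateral jumps, up to an error $N^{-1/2}$.

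The third part compares two scalar equations with different L\'evy measures, and is the main difficulty when $\alpha>1$. Matching the jumps by quantiles leaves a martingale error of size $N^{1/2-1/\alpha}$, the square root of the last term in \eqref{eq:intro}. We interpolate between the two laws instead. The velocity of the interpolation is a vector field on Poisson space, and it can be changed by any divergence-free field without changing the laws. The following observation supplies such fields.

\begin{proposition}\label{prop:swap}
Let $D_1,D_2$ be derivations of an algebra of integrable random variables, and suppose that $\E[D_i\Xi]=\E[\xi_i\Xi]$ for all $\Xi$ in the algebra. Then
\[
\cX=\xi_1D_2-\xi_2D_1-(D_1D_2-D_2D_1)
\]
is a derivation, and $\E[\cX\Xi]=0$ for all such $\Xi$.
\end{proposition}

Indeed, $\E[\xi_1D_2\Xi]=\E[D_1D_2\Xi]$, and likewise with the indices exchanged. We apply this to the jumps of size about $r$, on time blocks of length about $r^{\alpha/2}$. On each block, the resulting field cancels most of the increment of the martingale error. Summing over $r$ gives $N^{-\gamma/\alpha}+N^{1-2/\alpha}+N^{1/4-1/\alpha+\epsilon}$. For small $\epsilon$, the last term is below $N^{-1/2}$ if $\alpha<4/3$ and below $N^{1-2/\alpha}$ if $\alpha>4/3$.

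\section*{Comments on the norms}

Final errors are measured in $L^1$ if $\alpha>1$, and with the cost $|x|\wedge|x|^q$, $q<\alpha$, if $\alpha<1$. Main jumps are estimated in $L^1$, with the common path frozen. Big collateral jumps are matched by rescaling if $\alpha>1$ and by thinning if $\alpha<1$. In both cases the cost is linear in the difference of the rates, which is why no truncation level enters. Higher moments are used only for sampling errors, and on time blocks that contain no big jump.

\section*{Bibliographical comments}

The closest work is \cite{LLM}. Its companion \cite{LL} removes the truncation for $\alpha<1$ and positive, exactly stable kicks, with a rate close to $N^{-\alpha/(2+\alpha)}$. Convergence in the Skorokhod space is proved in \cite{LLM2}, without a rate and again with $\psi\equiv0$ for $\alpha>1$. That paper views the interaction term as a time-changed random walk, as we do in Section \ref{sec:lln}. For the diffusive scaling, see \cite{ELL1,ELL2,BL}.

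Autran \cite{Autran} obtains fluctuation theorems at the scales $N^{-1/2}$ and $N^{-\gamma/\alpha}$ for a related model on the torus, with $\alpha<1$, smooth coefficients, symmetric kicks and no main jumps. For every $\alpha$, he also finds the limit of the rescaled error in the quantile coupling of a symmetric compound Poisson process with a stable process. For $\gamma>1-\alpha/2$ this error is exactly of order $N^{1/2-1/\alpha}$. So for $\alpha>1$ the quantile coupling cannot give \eqref{eq:intro}, even when $f$ is constant. Quantile and thinning couplings of L\'evy processes and of L\'evy-driven equations are studied in \cite{GKM,GK}. Rates in the stable limit theorem are given in \cite{Xu,Chen}, and for its functional version in \cite{CDH}.

Several of our tools are borrowed. The $L^1$ treatment of main jumps is Graham's \cite{Graham}. Freezing an additive noise is a classical device, see \cite{CDFM}, and is used in \cite{Autran}. For $\alpha<1$, thinning a stable noise instead of rescaling it appears in \cite{Fournier,Autran}. Integration by parts in the jump sizes goes back to Bismut \cite{Bismut}. The freedom to add a divergence-free field underlies the dynamic formulation of optimal transport \cite{BB}. Balancing errors within and across blocks is familiar from strong approximation \cite{CR}.

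\section*{General notation}

We take $q=1$ if $\alpha>1$ and fix $q\in(0,\alpha)$ if $\alpha<1$. The function $d(x)=|x|\wedge|x|^q$ is subadditive. We write $W$ for the transport distance with cost $d(x-y)$ and $W_1$ for the usual one, so that $W\le W_1$. The set of laws on $\R$ with a first moment is $\mathcal P_1$, and $\mu+a$ is the translate of $\mu$ by $a\in\R$. For a path $a$, we put $\|a\|_t=\sup_{s\le t}|a_s|$ and $\|a\|_{t-}=\sup_{s<t}|a_s|$. The compensated version of a random measure $M$ is $\tilde M$. Throughout, $\R^*=\R\setminus\{0\}$ and
\[
\rho=N^{-1/\alpha}.
\]
The horizon $T$ is fixed. Constants $C$ may depend on the model, on $T$, on the number $k$ of tagged particles and on auxiliary exponents, but not on $N$.

\section{Model, assumptions and main results}\label{sec:results}

\subsection{The model}

Let $\alpha\in(0,2)\setminus\{1\}$ and
\[
\nu^\alpha(dz)=\big(a_+\one_{\{z>0\}}+a_-\one_{\{z<0\}}\big)|z|^{-1-\alpha}dz,\qquad a_\pm\ge0,\quad a_++a_->0.
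\]
A \emph{stable process} is a strictly $\alpha$-stable L\'evy process with L\'evy measure $\nu^\alpha$. It is the sum of its jumps if $\alpha<1$, and their compensated sum if $\alpha>1$.

Let $(\pi^i)_{i\ge1}$ be independent Poisson measures on $\R_+\times\R_+\times\R$ with intensity $ds\,dz\,\nu(du)$, and put $\bar\pi^i=\pi^i(\cdot,\cdot,\R)$. Let $(X_0^i)_{i\ge1}$ be i.i.d.\ with law $\nu_0$ and independent of these measures. We write $\G=\sigma(X_0^i,\bar\pi^i:i\ge1)$. The finite system is
\begin{equation}\label{eq:finite}
X^{N,i}_t=V^i_t+A^N_t-O^i_t,\qquad A^N_t=\sum_{j=1}^NO^j_t,
\end{equation}
where, with $\mu^N_t=N^{-1}\sum_j\delta_{X^{N,j}_t}$,
\begin{align*}
V^i_t&=X^i_0+\int_0^tb(X^{N,i}_s,\mu^N_s)\,ds+\int_{[0,t]\times\R_+}\psi(X^{N,i}_{s-},\mu^N_{s-})\one_{\{z\le f(X^{N,i}_{s-})\}}\bar\pi^i(ds,dz),\\
O^i_t&=\rho\int_{[0,t]\times\R_+\times\R}u\,\one_{\{z\le f(X^{N,i}_{s-})\}}\pi^i(ds,dz,du).
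\end{align*}
We call $A^N$ the interaction term. Under the assumptions below, \eqref{eq:finite} is a Lipschitz ordinary differential equation between locally finitely many jumps, so it has a unique solution.

\subsection{Assumptions}

\begin{assumption}\label{ass:coef}
The function $f$ is Lipschitz and $0<\underline f\le f\le\bar f<\infty$. The functions $b,\psi:\R\times\mathcal P_1\to\R$ are bounded, and Lipschitz for the distance $|x-x'|+W(\mu,\mu')$.
\end{assumption}

\begin{assumption}\label{ass:init}
The law $\nu_0$ has a finite moment of some order $p_0>2$.
\end{assumption}

\begin{assumption}\label{ass:nu}
There are $\gamma,L,C>0$ such that the following holds.
\begin{enumerate}
\item[a)] If $\alpha>1$, then $\nu$ is centered, and $|\nu(B)-\nu^\alpha(B)|\le Cx^{-\gamma}\nu^\alpha(B)$ for all $x\ge L$ and for $B=(x,\infty)$ and $B=(-\infty,-x)$.
\item[b)] If $\alpha<1$, then $|\nu-\nu^\alpha|(du)\le C|u|^{-\gamma}\nu^\alpha(du)$ on $\{|u|>L\}$.
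\end{enumerate}
\end{assumption}

Put $\varkappa=\lceil\alpha\rceil-\alpha\in(0,1)$ and
\[
g_N=\begin{cases}N^{-\gamma/\alpha},&\gamma<\varkappa,\\ N^{-\varkappa/\alpha}\log N,&\gamma=\varkappa,\\ N^{-\varkappa/\alpha},&\gamma>\varkappa,\end{cases}
\qquad\qquad \varepsilon_N=N^{-1/2}+g_N .
\]
There is one exception: if $\alpha=4/3$ and $\gamma\ge2/3$, we put $\varepsilon_N=N^{-1/2+\epsilon_0}$, where $\epsilon_0>0$ is arbitrary. Replacing $\gamma$ by $\gamma\wedge1$ does not change these rates, so we assume $\gamma\le1$ in the proofs of the upper bounds.

\begin{remark}
All laws $\nu$ allowed in \cite{LLM} satisfy Assumption \ref{ass:nu} with exponent $\gamma\wedge1$, including the totally asymmetric ones. All their coefficients satisfy Assumption \ref{ass:coef}. We ask for more in one place only: when $\alpha<1$, they need a moment of $\nu_0$ of order $(2\alpha)\vee1$ rather than $p_0$.
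\end{remark}

\subsection{Main results}

\begin{theorem}\label{thm:wp}
Grant Assumption \ref{ass:coef} and let $\nu_0\in\mathcal P_1$. If $S$ is a stable process independent of $(X_0^i,\bar\pi^i)$, then \eqref{eq:limit} has a unique strong solution.
\end{theorem}

The new case is $\alpha>1$ with $\psi\not\equiv0$. The next theorem is our main result.

\begin{theorem}\label{thm:main}
Grant Assumptions \ref{ass:coef}--\ref{ass:nu} and let $T>0$.
\begin{enumerate}
\item Fix $k\ge1$. For every $N\ge k$ there is, on an extension of the probability space, a stable process $S$ independent of $(X_0^i,\bar\pi^i)_{i\le k}$ for which the solution of \eqref{eq:limit} satisfies
\[
\sum_{i=1}^k\E\,d\big(\|X^{N,i}-\bar X^i\|_T\big)+\E\int_0^T1\wedge W(\mu^N_t,\bar\mu_t)\,dt\le C\varepsilon_N .
\]
\item For every $N$ there is, on an extension of the probability space, a stable process $S$ independent of $\G$ for which the solution of \eqref{eq:limit} satisfies
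\[
\max_{i\le N}\ \sup_{t\le T}\ \E\,d\big(X^{N,i}_t-\bar X^i_t\big)\le C\big(\varepsilon_N+N^{-1/(2\alpha)}\big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\alpha\in(0,2)\setminus\{1\}$ and $\gamma>0$ there are data satisfying Assumptions \ref{ass:coef}--\ref{ass:nu}, with $f\equiv1$ and $\psi\equiv0$, and a constant $c>0$, such that for all large $N$
\[
W\big(\mathcal L(X^{N,1}_1),\mathcal L(\bar X^1_1)\big)\ge c\,(N^{-1/2}+g_N).
\]
The law $\nu$ can be taken of the form considered in \cite[Definition 2.1]{LLM}.
\end{theorem}

\begin{remark}
Item 2 of Theorem \ref{thm:main} has the same independence property as the coupling of \cite{LLM}. This property is impossible in item 1. If $S$ is independent of $\G$, then $\bar X^1$ is almost surely continuous at the firing times of the particles $j\ne1$. Hence $2\|X^{N,1}-\bar X^1\|_T$ is at least the largest kick received by particle $1$, and this kick does not tend to zero in probability.
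\end{remark}

\subsection{Plan of the paper}

Section \ref{sec:wp} reduces the limit system to a scalar equation and proves Theorem \ref{thm:wp}. Section \ref{sec:lln} carries out the corresponding reduction for the finite system. Section \ref{sec:rep} constructs the stable process, and Section \ref{sec:conv} deduces Theorem \ref{thm:main}. The Appendix contains a regularization lemma and the proof of Theorem \ref{thm:lower}.

For bounded $N$, Theorem \ref{thm:main} holds with any independent $S$, because all the expectations are finite. We therefore take $N$ large.

\section{Well-posedness of the limit system with main jumps}\label{sec:wp}

Assumption \ref{ass:coef} gives
\begin{equation}\label{eq:lip}
\begin{split}
|b(x,\mu)-b(x',\mu')|&+\int_0^\infty\big|\psi(x,\mu)\one_{\{z\le f(x)\}}-\psi(x',\mu')\one_{\{z\le f(x')\}}\big|\,dz\\
&+|\mu(f)-\mu'(f)|\le C\big(1\wedge|x-x'|+1\wedge W(\mu,\mu')\big).
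\end{split}
\end{equation}
For a deterministic c\`adl\`ag path $a$, consider the equation
\begin{equation}\label{eq:forced}
x_t=X_0+\int_0^tb(x_s,\mu_s[a])\,ds+\int_{[0,t]\times\R_+}\psi(x_{s-},\mu_{s-}[a])\one_{\{z\le f(x_{s-})\}}\bar\pi(ds,dz)+a_t,
\end{equation}
where $\mu_t[a]=\mathcal L(x_t)$ and $(X_0,\bar\pi)$ has the law of $(X_0^1,\bar\pi^1)$.

\begin{lemma}\label{lem:forced}
Equation \eqref{eq:forced} has a unique solution, which is measurable and non-anticipative in $a$. For $s,t\le T$,
\begin{align}
W(\mu_t[a],\mu_t[a'])&\le|a_t-a'_t|+C\int_0^t1\wedge|a_u-a'_u|\,du,\label{eq:stab}\\
W(\mu_t[a],\mu_s[a])&\le|a_t-a_s|+C|t-s|.\label{eq:time}
\end{align}
\end{lemma}

\begin{proof}
Take $V=x-a$ as the unknown and write the equation as $V=\Gamma_a(V)$. By \eqref{eq:lip} and the compensation formula, adapted processes $V,V'$ satisfy
\[
\E\|\Gamma_a(V)-\Gamma_{a'}(V')\|_t\le C\int_0^t\big(\E|V_u-V'_u|+1\wedge|a_u-a'_u|\big)\,du .
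\]
Picard iteration gives existence, and the iterates are measurable and non-anticipative in $a$. Gronwall's lemma gives uniqueness and \eqref{eq:stab}. Finally $\E|V_t-V_s|\le C|t-s|$, which gives \eqref{eq:time}.
\end{proof}

Define
\[
\Lambda_t(a)=\mu_{t-}[a](f)\in[\underline f,\bar f],\qquad \Sigma_t(a)=\Lambda_t(a)^{1/\alpha}.
\]
By \eqref{eq:lip} and \eqref{eq:stab},
\begin{equation}\label{eq:Sigma}
|\Lambda_t(a)-\Lambda_t(a')|+|\Sigma_t(a)-\Sigma_t(a')|\le C\,(1\wedge\|a-a'\|_{t-}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
An equation driven by a semimartingale has a unique strong solution if its coefficient is non-anticipative and Lipschitz for the running supremum \cite[Theorem V.7]{Protter}. By \eqref{eq:time} and \eqref{eq:Sigma}, this applies to
\begin{equation}\label{eq:scalar}
\bar A_t=\int_0^t\Sigma_s(\bar A)\,dS_s .
\end{equation}
Solve \eqref{eq:forced} with $a=\bar A$ and the data $(X_0^i,\bar\pi^i)$. These data are independent of $S$, so the conditional law of the solution at time $t$ is $\mu_t[\bar A]$. Hence it solves \eqref{eq:limit}.

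Conversely, let $\bar X^i$ be a strong solution, and call $\bar A$ the last term of \eqref{eq:limit}. It is adapted to $S$. Since $\bar X^i_t$ is independent of the increments of $S$ after $t$, we have $\bar\mu_t=\mathcal L(\bar X^i_t\mid S)$. Conditionally on $S$, the process $\bar X^i$ therefore solves \eqref{eq:forced} with $a=\bar A$. Thus $\bar\mu=\mu[\bar A]$ and $\bar A$ solves \eqref{eq:scalar}. This proves uniqueness.
\end{proof}

\section{The empirical measure as a functional of the interaction term}\label{sec:lln}

Let $K_t$ be the number of firings in $[0,t]$. Let $\tau_1<\tau_2<\cdots$ be their times, with $\tau_0=0$, and let $U=(U_n)_{n\ge1}$ be their marks $u$. Whether an atom causes a firing is decided by $\G$ and by the marks of the earlier firings. Hence the $U_n$ are i.i.d.\ with law $\nu$ and independent of $\G$. The system is a function of $(\G,U)$, and $\tau_n$ is measurable with respect to $\G\vee\sigma(U_1,\dots,U_{n-1})$. We have
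\[
A^N_t=a_{K_t},\qquad a_n=\rho\,(U_1+\dots+U_n),
\]
and $K$ has intensity $N\lambda_t$, where $\lambda_t=\mu^N_{t-}(f)$. From $\nu(|u|>x)\le Cx^{-\alpha}$ we get
\begin{equation}\label{eq:own}
\E[1\wedge(\rho U_1)^2]+\E\big[d(\rho U_1)\one_{\{|\rho U_1|>1\}}\big]\le\frac CN,
\qquad \E\,d(\|O^i\|_T)\le \bar fT\,\E\,d(\rho U_1)\le\frac C{\sqrt N}.
\end{equation}

\begin{proposition}\label{prop:lln}
We have
\[
\E\int_0^T\big(1\wedge W(\mu^N_t,\mu_t[A^N])\big)^2dt\le\frac CN .
\]
Moreover, there are $\ell_n\in[\underline f,\bar f]$, which are functions of $U$ alone, such that
\begin{equation}\label{eq:clock}
\sup_{t\le T}\ \E\Big|\sum_{0\le n<K_t}\frac1{N\ell_n}-t\Big|\le\frac C{\sqrt N}.
\end{equation}
\end{proposition}

The particles are not independent given $A^N$, so this is not a sampling estimate. We compare both measures with a flow that is indexed by the number of firings and is deterministic given $U$.

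\begin{proof}
\textbf{Step 1. The discrete flow.} Put $m_0=\nu_0$. Given $m_n$, put $\ell_n=(m_n+a_n)(f)$ and
\[
f_n(v)=\frac{f(v+a_n)}{\ell_n},\qquad b_n(v)=\frac{b(v+a_n,m_n+a_n)}{\ell_n},\qquad\psi_n(v)=\psi(v+a_n,m_n+a_n).
\]
Let $P_n$ be the following Markov kernel. From $v$, first jump by $\psi_n(v)$ with probability $f_n(v)/N$. From the resulting point $v'$, move to $v'+b_n(v')/N$. Put $m_{n+1}=m_nP_n$.

We treat two populations of $N$ particles in parallel. The first is $X^N$, with the measure $\mu_t=\mu^N_t$. The second consists of $N$ solutions of \eqref{eq:forced} with $a=A^N$, driven by new independent initial values and Poisson measures, with the measure $\mu_t=\mu_t[A^N]$. In the second population, $V^i$ denotes the position minus $A^N$. We use the filtration generated by the data of both populations, with $U$ known at time $0$.

For either population, define $Y^i$ as follows. It starts from $V^i_0$. While $K_{t-}=n$, it jumps by $\psi_n(Y^i_{t-})$ at each atom $(t,z)$ of the Poisson measure of particle $i$ with $z\le\lambda_tf_n(Y^i_{t-})$. Let $J^i$ count these jumps. At time $\tau_{n+1}$, after any simultaneous jump, $Y^i$ moves from its position $v'$ to $v'+b_n(v')/N$. Let $\mu^Y_t$ be the empirical measure of the $Y^i_t$.

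\textbf{Step 2. The measure $\mu^Y$ follows the flow.} Put $n_N=\lceil2\bar fTN\rceil$ and fix $n\le n_N$ and $x\in\R$. Let $u_n=\one_{(x,\infty)}$ if $x\ge0$, and $u_n=\one_{(-\infty,x]}$ if $x<0$. For $j<n$ put
\[
u_j=P_ju_{j+1},\qquad \hat u_j(v)=u_{j+1}(v+b_j(v)/N),\qquad\nabla_jg(v)=g(v+\psi_j(v))-g(v).
\]
Then $u_j=\hat u_j+f_j\nabla_j\hat u_j/N$. The displacement of the chain in at most $n_N$ steps has moments bounded uniformly in $N$ and $U$. By Markov's inequality, $u_j$, $\hat u_j$ and their translates by bounded amounts are at most $C\omega$, where
\[
\omega(v)=1\wedge\Big(\frac{1+|v|}{1+|x|}\Big)^{p_0}.
\]

Suppose that $K_{t-}=j<n$. A jump of $K$ changes $u_{K_t}(Y^i_t)$ by $(\hat u_j-u_j)(Y^i_{t-})$. A jump of $J^i$ adds $\nabla_j\hat u_j(Y^i_{t-})$ if it is simultaneous with a jump of $K$, and $\nabla_ju_j(Y^i_{t-})$ otherwise. Hence
\begin{equation}\label{eq:ito}
d\,u_{K_t}(Y^i_t)=\nabla_j\hat u_j(Y^i_{t-})\Big(dJ^i_t-\frac{f_j(Y^i_{t-})}N\,dK_t\Big)+O\Big(\frac{\omega(Y^i_{t-})}N\Big)dJ^i_t .
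\end{equation}
The two terms in the first bracket have the same compensator.

Let $\tau^*\ge\tau_{n_N}$ be the time of the $n_N$-th atom of $\sum_{i\le N}\bar\pi^i$ in $\{z\le\underline f\}$. Let $J^i_*$ be the number of atoms of the Poisson measure of particle $i$ in $[0,\tau^*]\times[0,\bar f^2/\underline f]$. These variables are independent of the initial values, and all their moments are bounded uniformly in $N$. Up to time $\tau_{n_N}$ we have $J^i_t\le J^i_*$ and $\omega(Y^i_t)\le C(1+J^i_*)^{p_0}\omega(Y^i_0)$. Therefore
\[
\E\Big[\big(1+\tau^*+(J^i_*)^2\big)\sup_{t\le\tau_{n_N}}\omega(Y^i_t)^2\Big]\le C\,\E\,\omega(X^1_0)\le C(1+|x|)^{-p_0}.
\]
Average \eqref{eq:ito} over $i$ and integrate up to $\tau_n$. The $J^i$ have no common jumps. So the compensated integrals against the $J^i$ and against $K$ have second moments at most $CN^{-1}\E\int_0^{\tau_n}\mu^Y_t(\omega^2)\,dt\le CN^{-1}(1+|x|)^{-p_0}$. The remainder obeys the same bound. So does $\mu_0^Y(u_0)-m_n(u_n)$, because $\nu_0(u_0)=m_n(u_n)$. We obtain
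\[
\|\mu^Y_{\tau_n}(u_n)-m_n(u_n)\|_{L^2}\le CN^{-1/2}(1+|x|)^{-p_0/2}.
\]
The distance $W_1$ is the $L^1$ distance between distribution functions, and $p_0>2$. Integrating in $x$ gives $\E\,W_1(\mu^Y_{\tau_n},m_n)^2\le C/N$.

Given the past at $\tau_n$, the variable $N(\tau_{n+1}-\tau_n)$ is dominated by an exponential variable. The number of jumps of $\sum_iJ^i$ in $(\tau_n,\tau_{n+1})$ is dominated by a geometric variable. Both have parameters independent of $N$, and each such jump moves $\mu^Y$ by at most $C/N$ in $W_1$. Summing over $n<n_N$ yields
\begin{equation}\label{eq:Y}
\E\int_0^{\tau_{n_N}}W_1(\mu^Y_t,m_{K_t})^2\,dt\le C/N .
\end{equation}

\textbf{Step 3. Comparison of $V^i$ and $Y^i$.} Let $\tau=T\wedge\tau_{n_N}$. For either population put
\[
\Delta_t=\frac1N\sum_i|V^i_t-Y^i_t|,\qquad w_t=1\wedge W(\mu_t,m_{K_t}+A^N_t).
\]
For the first population let $o_t=1\wedge N^{-1}\sum_{n\le n_N}d(\rho U_n)$. For the second, let $o_t$ be the $W_1$ distance between $\mu_t[A^N]$ and the empirical measure of the population. In both cases $\E\,o_t^2\le C/N$. In the first case this follows from \eqref{eq:own}, using Jensen's inequality for the terms with $|\rho U_n|\le1$ and $(1\wedge y)^2\le y$ for the sum of the others. In the second case the $V^i_t$ are i.i.d.\ given $A^N$, with bounded moments of order $p_0$, and the argument with distribution functions applies. For $t\le\tau$ the triangle inequality gives
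\begin{equation}\label{eq:w}
w_t\le\Delta_t+o_t+W_1(\mu^Y_t,m_{K_t}).
\end{equation}

Write $w^{(1)}$ for the process $w$ of the first population. By \eqref{eq:lip}, $|\lambda_t/\ell_{K_t}-1|\le Cw^{(1)}_t$ for almost every $t$. The drift steps of $Y^i$ add up to $N^{-1}\int_0^tb_{K_{s-}}(Y^i_{s-})\,dK_s+O(J^i_t/N)$, and we compensate this integral. We bound the difference of the main jumps of $V^i$ and $Y^i$ by the Poisson integral of the absolute difference of the integrands, then average over $i$ and compensate. By \eqref{eq:lip} and Doob's inequality,
\[
\Delta_t\le C\int_0^t\big(\Delta_s+o_s+w_s+w^{(1)}_s\big)\,ds+\mathcal M\quad(t\le\tau),\qquad\text{with}\quad\E\mathcal M^2\le C/N .
\]
Insert \eqref{eq:w} and apply Gronwall's lemma pathwise, first to the first population and then to the second. With \eqref{eq:Y}, this gives $\E\int_0^\tau w_t^2\,dt\le C/N$ for both. By Chebyshev's inequality $\P(\tau<T)\le C/N$, so we may replace $\tau$ by $T$. The first assertion now follows from the triangle inequality. The second follows from
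\[
\sum_{0\le n<K_t}\frac1{N\ell_n}-t=\int_0^t\frac{dK_s-N\lambda_s\,ds}{N\ell_{K_{s-}}}+\int_0^t\Big(\frac{\lambda_s}{\ell_{K_s}}-1\Big)ds.\qedhere
\]
\end{proof}

\section{Coupling the interaction term with a stable integral}\label{sec:rep}

\subsection{The coupling result}

\begin{theorem}\label{thm:rep}
Fix $k\ge0$. On an extension of the probability space there is a stable process $S$, independent of $(X_0^i,\bar\pi^i)_{i\le k}$, such that the solution of \eqref{eq:scalar} satisfies
\[
\E\,d(\|A^N-\bar A\|_T)\le C\varepsilon_N .
\]
Moreover, $\bar\pi^1,\dots,\bar\pi^k$ are Poisson measures in a filtration to which $X^N$, $A^N$ and $S$ are adapted.
\end{theorem}

The proof occupies the rest of this section. Let $A'=A^N-\sum_{i\le k}O^i$, and let $\nu_N$ be the restriction to $\R^*$ of $N\mathcal L(\rho U_1)$. In the natural filtration of the $X_0^i$ and $\pi^i$, the jump measure of $A'$ has compensator $\lambda'_t\,dt\,\nu_N(dz)$, where
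\[
\lambda'_t=\frac1N\sum_{k<j\le N}f(X^{N,j}_{t-})\in[\underline f/2,\bar f].
\]
By Proposition \ref{prop:lln}, \eqref{eq:Sigma} and \eqref{eq:own},
\begin{equation}\label{eq:rate}
\E\Big(\int_0^T|\lambda'_t-\Lambda_t(A')|^2dt\Big)^{1/2}\le CN^{-1/2}.
\end{equation}

We use the following representation theorem \cite[Theorem II.7.4]{IW}. Suppose that a point process has compensator $dt\,\mathfrak q_t(dx)$, where $\mathfrak q_t$ is the image of a fixed $\sigma$-finite measure $\mathfrak m$ under a predictable map, which may discard points. Then, on an extension of the filtered space, the point process is the image under this map of a Poisson measure with intensity $dt\,\mathfrak m$.

We apply it to the jumps of $A'$ together with $\bar\pi^1,\dots,\bar\pi^k$, which have no jump time in common with $A'$. On the latter we use the identity map. We obtain a Poisson measure $M$ representing $A'$ such that $(M,\bar\pi^1,\dots,\bar\pi^k)$ is jointly Poisson in the extended filtration. Hence $M$ is independent of $(X_0^i,\bar\pi^i)_{i\le k}$, and these $\bar\pi^i$ stay Poisson when all of $M$ is revealed at time $0$. We shall construct $S$ from $M$ and independent auxiliary variables. So only the error bound remains to be proved.

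\subsection{The case $\alpha<1$}

Let $p_N$ and $p_\infty$ be the densities of $\nu_N$ and $\nu^\alpha$ with respect to $\varpi=\nu_N+\nu^\alpha$. Choose $M$ with intensity $ds\,\varpi(dz)\,du$ on $\R_+\times\R^*\times\R_+$ so that the first equation below holds, and define $\bar A$ by the second:
\[
A'_t=\int_0^t\!\!\int z\one_{\{u\le\lambda'_sp_N(z)\}}M(ds,dz,du),\qquad
\bar A_t=\int_0^t\!\!\int z\one_{\{u\le\Lambda_s(\bar A)p_\infty(z)\}}M(ds,dz,du).
\]
Since $\int d(z)\,\nu^\alpha(dz)<\infty$, subadditivity and \eqref{eq:Sigma} show that Picard iteration for the second equation converges in the metric $\E\,d(\|\cdot\|_t)$. By scaling, the jump measure of $S=\int\Sigma_s(\bar A)^{-1}d\bar A_s$ has compensator $ds\,\nu^\alpha(dz)$. Thus $S$ is a stable process and \eqref{eq:scalar} holds.

Assumption \ref{ass:nu} gives
\[
\int d(z)\,|\nu_N-\nu^\alpha|(dz)\le C\rho^{1-\alpha}+C\rho^\gamma\int_{L\rho}^\infty d(z)\,z^{-1-\alpha-\gamma}dz\le Cg_N .
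\]
Therefore
\[
\E\,d(\|A'-\bar A\|_t)\le Cg_N+C\int_0^t\E|\lambda'_s-\Lambda_s(A')|\,ds+C\int_0^t\E\,d(\|A'-\bar A\|_s)\,ds .
\]
Gronwall's lemma, \eqref{eq:rate} and \eqref{eq:own} prove Theorem \ref{thm:rep} in this case.

\subsection{The case $\alpha>1$: reduction to a comparison of two laws}

After a reflection we may assume $a_+>0$. Let $\n$ be the density of $\nu^\alpha$, with $a_-$ replaced by $1$ if $a_-=0$. The image of $\n(z)dz$ under $z\mapsto\sigma z$ is $\sigma^\alpha\n(z)dz$. Put $\cK=[(\underline f/2)^{1/\alpha},\bar f^{1/\alpha}]$ and
\[
\eta(y)=1\wedge(\rho/|y|)^\gamma,\qquad
\tn g=\Big(\int_{|z|\le1}g^2\,\n\,dz\Big)^{1/2}+\int_{|z|>1}|g|\,\n\,dz .
\]

\begin{lemma}\label{lem:gronwall}
Let $M$ be a Poisson measure with intensity at most $ds\,\n(z)dz$, and let $g$ be predictable. Suppose that $Z=B+\int_0^\cdot\!\int g_s(z)\tilde M(ds,dz)$ satisfies $\E\|Z\|_T<\infty$ and $\tn{g_s}\le C(\|Z\|_s+e_s)$. Then
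\[
\E\|Z\|_T\le C\,\E\|B\|_T+C\,\E\Big(\int_0^Te_s^2\,ds\Big)^{1/2}.
\]
The same holds with a sum of two such integrals. The processes $B$, $Z$ and $e$ need not be adapted.
\end{lemma}

\begin{proof}
Use the Burkholder--Davis--Gundy inequality with the predictable bracket for $|z|\le1$, and the total variation for $|z|>1$. This bounds the expected supremum of the integral on $[0,t]$ by $C\,\E(\int_0^t\tn{g_s}^2ds)^{1/2}$. Now
\[
C\Big(\int_0^t\|Z\|_s^2\,ds\Big)^{1/2}\le\frac12\|Z\|_t+C'\int_0^t\|Z\|_s\,ds ,
\]
and Gronwall's lemma concludes.
\end{proof}

Call a smooth map $Q:\R\to\R$ \emph{admissible} if
\[
|Q(z)|\le C|z|,\qquad|zQ'(z)|\le C(1+|z|),\qquad\int_{|z|\le1}|zQ'(z)|^2\,\n(z)\,dz\le C .
\]
In that case $\tn{Q(\sigma\,\cdot)-Q(\sigma'\cdot)}\le C|\sigma-\sigma'|$ for $\sigma,\sigma'\in\cK$. By the estimate in the last proof, Picard iteration on successive short intervals gives a unique strong solution $A^Q$ of
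\begin{equation}\label{eq:AQ}
A^Q_t=\int_0^t\!\!\int Q\big(\Sigma_s(A^Q)z\big)\tilde M(ds,dz),
\end{equation}
where $M$ has intensity $ds\,\n(z)dz$.

Let $Q^N$ and $Q^\infty$ be the quantile maps that carry $\n(z)dz$ to $\nu_N$ and to $\nu^\alpha$, where the value $0$ is discarded. Thus, for $z>0$,
\[
Q^N(z)=\inf\Big\{y\ge0:\nu_N((y,\infty))\le\int_z^\infty\n\Big\},
\]
and symmetrically for $z<0$. We have $Q^\infty(z)=z$ if $a_->0$, and $Q^\infty(z)=z\vee0$ if $a_-=0$. The map $Q^N$ may be discontinuous. The next lemma, proved in Section \ref{app:reg}, regularizes both maps and relates them to a common reference.

\begin{lemma}\label{lem:reg}
There are an open interval $\cJ\supset[0,\infty)$ and an admissible map $Q_0$, equal to the identity on $\cJ$, with the following property. For each $Q\in\{Q^N,Q^\infty\}$ there is an admissible map $Q_1$, equal to $Q_0$ outside a compact subset of $\R^*$, such that
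\begin{enumerate}
\item[i)] $\sup_{\sigma\in\cK}\tn{(Q-Q_1)(\sigma\,\cdot)}\le Cg_N$;
\item[ii)] the function $H(y)=\int\big(\one_{\{Q_1(z)>y\}}-\one_{\{Q_0(z)>y\}}\big)\n(z)\,dz$ is bounded, has compact support in $(-1,1)$, and satisfies
\[
|H(y)|\le C|y|^{-\alpha}\eta(y),\qquad\int_{\R\setminus\cJ}|H|\le C/N .
\]
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:compare}
For $Q_0,Q_1$ as in Lemma \ref{lem:reg}, the laws of $A^{Q_0}$ and $A^{Q_1}$ admit a coupling with $\E\|A^{Q_0}-A^{Q_1}\|_T\le C\varepsilon_N$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rep} for $\alpha>1$]
Since $\nu$ is centered, the representation theorem gives
\[
A'_t=\int_0^t\!\!\int Q^N\big((\lambda'_s)^{1/\alpha}z\big)\tilde M(ds,dz).
\]
Let $Q_1$ correspond to $Q^N$, and solve \eqref{eq:AQ} with this $M$. Lemmas \ref{lem:gronwall} and \ref{lem:reg} and \eqref{eq:rate} give $\E\|A'-A^{Q_1}\|_T\le C\varepsilon_N$.

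Equation \eqref{eq:AQ} for $Q^\infty$ is \eqref{eq:scalar}. By the same lemmas, its solution is within $Cg_N$ of the solution for the regularization of $Q^\infty$. Apply Proposition \ref{prop:compare} to both regularizations and glue the couplings. We obtain a joint law of $A^{Q_1}$ and a stable process $S$ under which $\E\|A^{Q_1}-\bar A\|_T\le C\varepsilon_N$. Sample $S$ from its conditional law given $A^{Q_1}$, using an independent uniform variable. Since $A^{Q_1}$ is a function of $M$, the theorem follows from \eqref{eq:own}.
\end{proof}

It remains to prove Proposition \ref{prop:compare}.

\subsection{Decomposition into scales}\label{sec:scales}

Choose a smooth function $\hat H$ with compact support in $(\cJ\cap(-1,1))\setminus\{0\}$ such that $\int|H-\hat H|\le C/N$ and $|\hat H(y)|\le C|y|^{-\alpha}\eta(y)$. Put $G(y)=\int_y^\infty\hat H$ for $y>0$ and $G(y)=-\int_{-\infty}^y\hat H$ for $y<0$. On $\R^*$ we have $G'=-\hat H$ and $|G(y)|\le C|y|^{1-\alpha}\eta(y)$. Set
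\[
c(r)=\int_0^r\eta(u)u^{1-\alpha}du .
\]
As $\eta$ is non-increasing on $\R_+$, we have $c(2r)\le Cc(r)$ and $\eta(r)r^{2-\alpha}\le Cc(r)\le C'r^{2-\alpha}$. Moreover $c(1)\le Cg_N$.

Fix $\phi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and $\beta\in C_c^\infty((1,2))$ with integral $1$. With $r_j=2^{-j}$, put
\[
c_j=\int G(y)\phi(y/r_j)\,dy,\qquad\Gamma_j(y)=G(y)\phi(y/r_j)-\frac{c_j}{r_j}\beta(y/r_j),\qquad G_j=\Gamma_j-\Gamma_{j+1}.
\]
Then $|c_j|\le Cc(r_j)$. The function $G_j$ is smooth, with compact support in $\cJ\cap\{r_j/2\le|y|\le2r_j\}$, and
\begin{equation}\label{eq:Gj}
\int G_j=0,\qquad|G_j'|\le Cc(r_j)r_j^{-2}.
\end{equation}
Fix $j_*$ so large that $\hat H$ vanishes on $[-2r_{j_*},2r_{j_*}]$, that this interval lies in $\cJ$, and that $r_{j_*}^{1-\alpha/2}\le1/N$. On $\R^*$,
\begin{equation}\label{eq:dec}
\hat H=-c_0\beta'-\sum_{0\le j<j_*}G_j'-\Gamma_{j_*}' .
\end{equation}
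The last function is supported in $\{r_{j_*}\le|y|\le2r_{j_*}\}$ and is bounded by $Cr_{j_*}^{-\alpha}$.

\subsection{Interpolation between the two equations}\label{sec:interp}

\textbf{Reduction to test functions.} It suffices to prove
\begin{equation}\label{eq:dual}
|\E F(A^{Q_1})-\E F(A^{Q_0})|\le C\varepsilon_N
\end{equation}
for every smooth function $F$ of finitely many values of the path that has bounded derivatives and is $1$-Lipschitz for $\|\cdot\|_T$.

Indeed, mollification, Kantorovich duality and gluing then give, for each dyadic grid of $[0,T]$, a coupling of the two path laws under which the maximal distance on the grid has mean at most $C\varepsilon_N$. These couplings have fixed marginals, so they have a weak limit point as the grid is refined. Neither marginal has a fixed time of discontinuity. By Fatou's lemma, the limit satisfies the bound on every dyadic grid. Monotone convergence gives the bound for $\|\cdot\|_T$.

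\textbf{Reduction to finitely many variables.} Take a time grid $(t_l)$. For $s\in(t_l,t_{l+1}]$, replace $\Sigma_s(a)$ by a mollification of the function $(a_{t_0},\dots,a_{t_l})\mapsto\mu_{t_l}[\hat a](f)^{1/\alpha}$, where $\hat a$ is the step path with these values. The new coefficient takes values in $\cK$. It is Lipschitz for $\|\cdot\|_{s-}$, with a constant independent of the approximation. By \eqref{eq:stab} and \eqref{eq:time}, it converges to $\Sigma_s(a)$ at every continuity point $s$ of $a$, as the mesh and the mollification radius tend to $0$. Also restrict the marks $z$ to $\mathcal E=\{1/R_0<|z|<R_0\}$.

By Lemma \ref{lem:gronwall} and dominated convergence, the approximate solutions converge to $A^{Q_i}$ in the norm $\E\|\cdot\|_T$ when moreover $R_0\to\infty$. We therefore prove \eqref{eq:dual} for the approximations, keeping the same notation. We take $R_0$ large compared with $1/r_{j_*}$. No constant $C$ below depends on the approximation or on $F$.

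\textbf{The interpolation.} Let $\theta\in[0,1]$ and $\vartheta=1-\theta$. Let $M_0$ and $M_1$ be independent Poisson measures on $[0,T]\times\mathcal E$ with intensities $\vartheta\,ds\,\n(z)dz$ and $\theta\,ds\,\n(z)dz$, and let $(\F_t)$ be their filtration. Consider
\begin{equation}\label{eq:theta}
A_t=\sum_{i=0,1}\int_0^t\!\!\int Q_i(\sigma_sz)\,\tilde M_i(ds,dz),\qquad\sigma_s=\Sigma_s(A).
\end{equation}
This gives $A^{Q_0}$ at $\theta=0$ and $A^{Q_1}$ at $\theta=1$. There are finitely many atoms, and the equation is solved by recursion over the grid. So $A$ is a smooth function of the marks. Its derivatives are bounded by polynomials in the number of atoms, with coefficients that depend on the approximation. This justifies the differentiations and integrations by parts below.

Add a forcing term $yB$ to the right side of \eqref{eq:theta}, where $B$ is any bounded path. The derivative of the solution at $y=0$ is the path $Z=\cR B$ given by
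\begin{equation}\label{eq:lin}
Z_t=B_t+\int_0^t\Sigma'_s(Z)\,dY_s,\qquad Y_t=\sum_{i=0,1}\int_0^t\!\!\int zQ_i'(\sigma_sz)\,\tilde M_i(ds,dz).
\end{equation}
Here $\Sigma'_s$ is the differential of $\Sigma_s$ at $A$, so $|\Sigma'_s(Z)|\le C\|Z\|_{s-}$. The integrals are pathwise, and $\cR$ is a random linear operator. For adapted $B$, Lemma \ref{lem:gronwall} gives $\E\|\cR B\|_T\le C\,\E\|B\|_T$.

Let $A^{s,y}$ be the solution with forcing term $y\one_{[s,T]}$. For $y\in\R$ and $H_*\in L^1(\R)$, put
\[
\Phi(y)=\int_0^T\E\big[\sigma_s^\alpha F(A^{s,y})\big]\,ds,\qquad\cD_\theta(H_*)=\int\big(\Phi'(y)-\Phi'(0)\big)H_*(y)\,dy .
\]
Lemma \ref{lem:gronwall}, applied to the linearization at $A^{s,y}$, gives $|\Phi'|\le C$. Hence
\begin{equation}\label{eq:L1}
|\cD_\theta(H_*)|\le C\int|H_*| .
\end{equation}

The parameter $\theta$ enters \eqref{eq:theta} through the two intensities and through the compensating drift. The derivative of an expectation with respect to a finite Poisson intensity is the integrated effect of adding one atom \cite[Chapter 19]{LP}. Adding $(s,z)$ to $M_i$ turns $A$ into $A^{s,Q_i(\sigma_sz)}$. Differentiating the drift produces the forcing term $-\int_0^\cdot\!\int(Q_1-Q_0)(\sigma_sz)\,\n(z)\,dz\,ds$. After the change of variables $y=\sigma_sz$ we obtain
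\begin{equation}\label{eq:deriv}
\frac d{d\theta}\E F(A)=\int\Big[\Phi(Q_1(y))-\Phi(Q_0(y))-\Phi'(0)(Q_1-Q_0)(y)\Big]\n(y)\,dy=\cD_\theta(H).
\end{equation}

\subsection{The estimate at one scale}

Item i) of the next lemma is the bound given by an adapted displacement of the jumps. Item ii) is the gain due to Proposition \ref{prop:swap}.

\begin{lemma}\label{lem:key}
Let $\theta<1$ and $r_{j_*}\le r\le1$. Let $H_*$ be smooth, with compact support in $\cJ\cap\{r/2\le|y|\le2r\}$, and suppose that $|H_*|\le r^{-\alpha}$.
\begin{enumerate}
\item[i)] We have $|\cD_\theta(H_*)|\le C\vartheta^{-1/2}r^{1-\alpha/2}$.
\item[ii)] Suppose also that $H_*=-G_*'$, where $G_*$ satisfies the same support condition and $\int G_*=0$. Then $|\cD_\theta(H_*)|\le C_\epsilon\,\vartheta^{-3/4}r^{1-\alpha/4-\epsilon}$ for every $\epsilon>0$.
\end{enumerate}
The constants depend neither on $\theta$ nor on $r$.
\end{lemma}

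\begin{proof}
\textbf{Step 1. The adapted field.} Put $v=H_*/\n$, so that $|v|\le Cr$, and
\[
\cV_t=\int_0^t\!\!\int v(\sigma_sz)\,\tilde M_0(ds,dz).
\]
Recall that $Q_0$ is the identity on $\cJ$. For $y\in\cJ$, adding the atom $(s,y/\sigma_s)$ to $M_0$ therefore turns $A$ into $A^{s,y}$, and $\cR\one_{[s,T]}$ into $\partial_yA^{s,y}$. By the Mecke formula \cite[Theorem 4.1]{LP}, the jumps of $\cV$ contribute $\vartheta\int\Phi'H_*$ to $\E[F'(A)\cR\cV]$. The compensator contributes $-\vartheta\,\Phi'(0)\int H_*$. Hence
\begin{equation}\label{eq:mecke}
\vartheta\,\cD_\theta(H_*)=\E[F'(A)\,\cR\cV].
\end{equation}
Since $\E\|\cR\cV\|_T\le C\,\E\|\cV\|_T\le Cr(\vartheta r^{-\alpha})^{1/2}$, this proves i). It also proves ii) when $\vartheta r^{-\alpha}\le1$.

\textbf{Step 2. A divergence-free field on each block.} Assume now that $\vartheta r^{-\alpha}>1$. Put
\[
m=\big\lceil(\vartheta r^{-\alpha})^{1/2}\big\rceil,\qquad h=T/m,
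\]
and note that $rm\le2$. Divide $(0,T]$ into $m$ blocks $I=(t_I,t_I']$ of length $h$, and fix one of them. For a smooth function $g(\sigma,z)$ with compact support in $z\in\mathcal E$, define
\[
D_g=\sum_{(s,z)\in M_0,\ s\in I}g(\sigma_s,z)\,\partial_z,\qquad
P_g(t)=\sum_{(s,z)\in M_0,\ s\in I,\ s\le t}g(\sigma_s,z),\qquad g^*=-\frac{\partial_z(g\,\n)}{\n}.
\]
In $D_g$, the symbol $\partial_z$ differentiates with respect to the mark of the atom $(s,z)$. Given the times of the atoms, the marks are i.i.d.\ with density proportional to $\n$. Also, $\sigma_s$ does not depend on the mark at time $s$. Integrating by parts in each mark gives
\begin{equation}\label{eq:ibp}
\E[D_g\Xi]=\E[P_{g^*}(T)\,\Xi].
\end{equation}
If $\sigma z\in\cJ$ on the support of $g$, then moreover $D_gA=\cR P_{\sigma g}$.

We use the two fields
\[
w(\sigma,z)=\frac{G_*(\sigma z)}{\sigma\,\n(\sigma z)},\qquad
\chi(\sigma,z)=\frac{\beta(z/r)}{\sigma\,r\,\vartheta h\,\n(z)} .
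\]
By the homogeneity of $\n$ and because $\int G_*=0$,
\begin{equation}\label{eq:means}
w^*(\sigma,z)=v(\sigma z),\qquad\int\sigma w\,\n\,dz=0,\qquad\vartheta\int\sigma\chi\,\n\,dz=\frac1h .
\end{equation}
The functions $w^*$ and $\chi^*$ also have integral $0$ against $\n$. Since $\vartheta hr^{-\alpha}$ is of order $m$,
\begin{equation}\label{eq:sizes}
|w|+|\partial_\sigma w|+r|\partial_zw|+r|w^*|\le Cr^2,\qquad
|\chi|+|\partial_\sigma\chi|+r|\partial_z\chi|+r|\chi^*|\le\frac Cm .
\end{equation}
Both fields are supported in a shell $\{r/R<|z|<Rr\}$, where $R$ depends only on $\cK$. The number of atoms of $M_0$ in this shell during $I$ is Poisson with mean at most $Cm$.

Let $\tau_I$ be the first time in $I$ at which $M_0+M_1$ has an atom with $|z|\ge R$, with $\tau_I=\infty$ if there is none. Put $\Omega_I=\{\tau_I=\infty\}$, so that $\P(\Omega_I^c)\le C/m$. Formula \eqref{eq:ibp} needs $\Xi$ to be smooth only in the marks of $M_0$ in $I\times\{|z|<R\}$. The derivations $D_w$ and $D_\chi$ treat $\one_{\Omega_I}$ and all bounded $\F_{t_I}$-measurable variables as constants. Put
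\[
\cV_I=P_{w^*}(T)=\cV_{t'_I}-\cV_{t_I},\qquad
\cX_I=\one_{\Omega_I}\big(\cV_ID_\chi-P_{\chi^*}(T)D_w-[D_w,D_\chi]\big).
\]
Proposition \ref{prop:swap} yields
\begin{equation}\label{eq:free}
\E[F'(A)\,\cX_IA]=0,\qquad\E[\cX_IA_{t'_I}\mid\F_{t_I}]=0 .
\end{equation}
The commutator is the first-order operator $\sum\kappa_s(z)\partial_z$, summed over the same atoms, where
\begin{equation}\label{eq:kappa}
\kappa_s(z)=w\,\partial_z\chi-\chi\,\partial_zw+\partial_\sigma\chi\;\Sigma'_s(D_wA)-\partial_\sigma w\;\Sigma'_s(D_\chi A)
\end{equation}
and the fields are evaluated at $(\sigma_s,z)$. Hence $[D_w,D_\chi]A=\cR P_{\sigma\kappa}$, where $P_{\sigma\kappa}$ is the adapted process that sums $\sigma_s\kappa_s(z)$ over these atoms.

\textbf{Step 3. Estimates inside a block.} For $p\ge2$ write
\[
|B|_p=\Big\|\sup_{t\in I,\ t<\tau_I}|B_t|\Big\|_{L^p}.
\]
Let $B$ be adapted and vanish on $[0,t_I]$. We claim that
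\begin{equation}\label{eq:block}
|\cR B|_p\le C|B|_p,\qquad|\cR B-B|_p\le Ch^{1/p}|B|_p .
\end{equation}
Before $\tau_I$, we may replace $Y$ in \eqref{eq:lin} by the process $\hat Y$ obtained by deleting the atoms with $|z|\ge R$ and keeping their compensator. By admissibility, $\hat Y$ is the sum of a bounded drift and a martingale with bounded jumps and bounded bracket density. Kunita's inequality \cite[Theorem 4.4.23]{Applebaum} then gives, for predictable $\Theta$,
\[
\E\sup_{t_I\le u\le t}\Big|\int_{t_I}^u\Theta_s\,d\hat Y_s\Big|^p\le C\int_{t_I}^t\E|\Theta_s|^p\,ds .
\]
Taking $\Theta_s=\one_{\{s\le\tau_I\}}\Sigma'_s(\cR B)$ and applying Gronwall's lemma proves \eqref{eq:block}.

Let $\iota(t)=(t-t_I)/h$. By \eqref{eq:means}, the processes $P_{w^*}$, $P_{\chi^*}$, $P_{\sigma w}$ and $P_{\sigma\chi}-\iota$ are compensated Poisson integrals on $I$. By \eqref{eq:sizes} and Kunita's inequality, the $L^p$ norms of their suprema over $I$ are bounded respectively by
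\[
Cr\sqrt m,\qquad\frac C{r\sqrt m},\qquad Cr^2\sqrt m,\qquad\frac C{\sqrt m}.
\]
With \eqref{eq:block} we get
\begin{equation}\label{eq:DA}
|D_wA|_p\le Cr^2\sqrt m,\qquad|D_\chi A-\iota|_p\le Cm^{-1/p}.
\end{equation}
Bound $P_{\sigma\kappa}$ by the number of atoms in the shell times the largest summand. By \eqref{eq:sizes}, \eqref{eq:kappa}, \eqref{eq:DA} and H\"older's inequality,
\begin{equation}\label{eq:comm}
\big|[D_w,D_\chi]A\big|_p\le Cm\Big(\frac rm+\frac{r^2}{\sqrt m}+r^2\Big)\le Cr .
\end{equation}

Put $\zeta^I_t=\cX_IA_{t\wedge t'_I}$ and $e_I=\cV_I-\zeta^I_T$. Explicitly,
\[
e_I=\one_{\Omega_I^c}\cV_I+\one_{\Omega_I}\Big(\cV_I\big(1-D_\chi A_{t'_I}\big)+P_{\chi^*}(T)\,D_wA_{t'_I}+[D_w,D_\chi]A_{t'_I}\Big).
\]
Since $\iota(t_I')=1$, the bounds above and H\"older's inequality give, for every $p>2$,
\begin{equation}\label{eq:eI}
\|e_I\|_{L^2}\le Cr\,m^{1/2-1/p},\qquad
\big\|\,\|\zeta^I\|_T+\|P_{w^*}\|_T\big\|_{L^p}\le Cr\sqrt m .
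\end{equation}

\textbf{Step 4. Summation over the blocks.} Let
\[
Z=\cR\cV-\sum_I\cX_IA .
\]
By \eqref{eq:mecke} and \eqref{eq:free}, $\vartheta|\cD_\theta(H_*)|=|\E[F'(A)Z]|\le\E\|Z\|_T$.

We have $\cX_IA=\cR B_I$, where the path $B_I$ vanishes up to $t_I$, is constant after $t'_I$, and is $\F_{t'_I}$-measurable. So \eqref{eq:lin} gives
\[
Z_t=\cV_t-\sum_I\zeta^I_t+\int_0^t\Theta_s\,dY_s,\qquad
\Theta_s=\Sigma'_s\Big(\cR\cV-\sum_{I:\,t'_I<s}\cR B_I\Big).
\]
Although $Z$ anticipates, $\Theta$ is predictable, because it involves only completed blocks. If $s\in I$, the argument of $\Sigma_s'$ equals $Z+\zeta^I$ on $[0,s]$. Hence $|\Theta_s|\le C(\|Z\|_s+\max_I\|\zeta^I\|_T)$, and Lemma \ref{lem:gronwall} gives
\[
\E\|Z\|_T\le C\,\E\max_{l\le m}\Big|\sum_{I:\,t'_I\le lh}e_I\Big|+C\,\E\max_I\Big(\|\zeta^I\|_T+\sup_{t\in I}|\cV_t-\cV_{t_I}|\Big).
\]
By \eqref{eq:free}, the $e_I$ are martingale differences. Doob's inequality and \eqref{eq:eI}, with $p$ close to $2$, bound the first term by $C_\epsilon\,rm^{1/2+\epsilon}$. By \eqref{eq:eI} with $p$ large, the second term is at most $Cm^{1/p}r\sqrt m\le C_\epsilon\,rm^{1/2+\epsilon}$. Finally $m^{1/2+\epsilon}\le C\vartheta^{1/4}r^{-\alpha/4-\epsilon}$, which proves ii).
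\end{proof}

\subsection{Proof of Proposition \ref{prop:compare}}

We use the decomposition \eqref{eq:dec}. Apply \eqref{eq:L1} to $H-\hat H$ and to $c_0\beta'$. Apply Lemma \ref{lem:key} i) to $\Gamma'_{j_*}$, and Lemma \ref{lem:key} ii) with \eqref{eq:Gj} to each $G_j'$. Since $\vartheta^{-3/4}$ is integrable in $\theta$, \eqref{eq:deriv} gives
\[
|\E F(A^{Q_1})-\E F(A^{Q_0})|\le C\Big(\frac1N+g_N\Big)+C_\epsilon\sum_{j\ge0}c(r_j)\,r_j^{3\alpha/4-1-\epsilon}.
\]
If $\alpha>4/3$, the exponent is positive for small $\epsilon$, and the sum is at most $Cc(1)\le Cg_N$.

If $\alpha\le4/3$, exchanging the sum with the integral that defines $c$ bounds the sum by
\[
C\int_0^1\eta(u)\,u^{-\alpha/4-\epsilon}\,du .
\]
For $\gamma<1-\alpha/4$ and small $\epsilon$, this is at most $C\rho^\gamma\le Cg_N$. For $\gamma\ge1-\alpha/4$, it is at most $C\rho^{1-\alpha/4-2\epsilon}=CN^{1/4-1/\alpha+2\epsilon/\alpha}$. For small $\epsilon$, the latter is at most $CN^{-1/2}$ if $\alpha<4/3$, and at most $CN^{-1/2+\epsilon_0}$ if $\alpha=4/3$. This proves \eqref{eq:dual} in all cases. \qed

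\section{Convergence of the particles}\label{sec:conv}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that $S$ is independent of $(X_0^i,\bar\pi^i)$, and that $\bar\pi^i$ is Poisson in a filtration to which $X^N$, $A^N$ and $S$ are adapted. Put
\[
\mathsf e=N^{-1/2}+\sup_{t\le T}\E\,d(A^N_t-\bar A_t).
\]
Since $\bar\mu=\mu[\bar A]$, Proposition \ref{prop:lln} and \eqref{eq:stab} give
\begin{equation}\label{eq:c1}
\E\int_0^T1\wedge W(\mu^N_t,\bar\mu_t)\,dt\le C\mathsf e .
\end{equation}
Let $\bar V^i=\bar X^i-\bar A$. By \eqref{eq:lip}, \eqref{eq:own} and \eqref{eq:c1}, we have $\E\|V^i-\bar V^i\|_t\le C\mathsf e+C\int_0^t\E\|V^i-\bar V^i\|_s\,ds$. Hence
\begin{equation}\label{eq:c2}
X^{N,i}-\bar X^i=(V^i-\bar V^i)+(A^N-\bar A)-O^i,\qquad\text{with}\quad\E\|V^i-\bar V^i\|_T\le C\mathsf e .
\end{equation}

\textbf{Item 1.} Take $S$ from Theorem \ref{thm:rep}. The claim follows from \eqref{eq:c1}, \eqref{eq:c2}, \eqref{eq:own} and the subadditivity of $d$.

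\textbf{Item 2.} Take an independent copy $\check\G$ of the initial values and the measures $\bar\pi^i$. Build a second system from $\check\G$ and the \emph{same} sequence $U$. Its interaction term $\check A^N_t=a_{\check K_t}$ has the law of $A^N$ and is independent of $\G$. By Theorem \ref{thm:rep} with $k=0$, we can construct a stable process $S$ from $\check A^N$ and an independent uniform variable so that $\E\,d(\|\check A^N-\bar A\|_T)\le C\varepsilon_N$.

This $S$ is independent of $\G$. Reveal $U$, $\check\G$ and the uniform variable at time $0$. All the $\bar\pi^i$ remain Poisson, so \eqref{eq:c2} holds for every $i\le N$. It remains to compare $A^N_t$ and $\check A^N_t$.

The two systems have the same numbers $\ell_n\le\bar f$. So \eqref{eq:clock} gives $\E|K_t-\check K_t|\le C\sqrt N$. We have
\[
A^N_t-\check A^N_t=\rho\sum_{n\ge1}\xi_nU_n,\qquad\xi_n=\one_{\{K_t\ge n\}}-\one_{\{\check K_t\ge n\}},
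\]
where $\xi_n$ is measurable with respect to $\G\vee\check\G\vee\sigma(U_1,\dots,U_{n-1})$ and $\sum_n|\xi_n|=|K_t-\check K_t|$.

If $\alpha<1$, then $\E\,d(\rho U_1)\le C/N$, so $\E\,d(A^N_t-\check A^N_t)\le CN^{-1/2}$. If $\alpha>1$, split $U_n$ at the level $x=N^{1/(2\alpha)}$ and center both parts. Estimating the bounded part in $L^2$ and the other part in $L^1$ gives
\[
\E|A^N_t-\check A^N_t|\le C\rho\big((\sqrt N\,x^{2-\alpha})^{1/2}+\sqrt N\,x^{1-\alpha}\big)\le CN^{-1/(2\alpha)} .
\]
Thus $\mathsf e\le C(\varepsilon_N+N^{-1/(2\alpha)})$ in both cases, and item 2 follows from \eqref{eq:c2} and \eqref{eq:own}. \qed

\subsection{Discussion of the rate}

The term $N^{-1/2}$ is the sampling error. The term $g_N$ is the error in the stable limit theorem at a single time. By Theorems \ref{thm:main} and \ref{thm:lower}, the feedback through $f$, the main jumps and the supremum over time add nothing to the order of the error over our class of models.

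Sharpness is left open in two places. For $\alpha=4/3$ and $\gamma\ge2/3$, our upper and lower bounds differ by an arbitrarily small power of $N$. In item 2, the term $N^{-1/(2\alpha)}$ is absorbed by $\varepsilon_N$ if $\alpha<1$, if $\alpha\ge3/2$, or if $\gamma\le1/2$. In the remaining range we do not know whether independence from all of $\G$ has a cost. As in \cite{LLM}, the case $\alpha=1$ is not treated.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:reg}}\label{app:reg}

If $a_->0$, let $\cJ=\R$ and $Q_0(z)=z$. If $a_-=0$, then $\nu$ is carried by $[-L,\infty)$, so $Q\ge-L\rho$. In that case let $\cJ=(-2L\rho,\infty)$, and choose a smooth $Q_0$, equal to the identity on $\cJ$, with $0\le Q_0'\le1$ and $Q_0\ge-2L\rho-N^{-2}$.

We have $Q^N(z)=\rho\,\mathsf Q(z/\rho)$, where $\mathsf Q$ is the quantile map of $\nu$. It vanishes near $0$. On a side where $a_\pm>0$, inverting the tail bound gives $\mathsf Q(z)=z(1+O(|z|^{-\gamma}))$ at infinity. If $a_-=0$, both $Q$ and $Q_0$ are $O(|z|\wedge\rho)$ on the negative side. Since $\gamma\le1$, in every case
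\[
|Q(z)-Q_0(z)|\le C|z|\eta(z).
\]
Let $\varphi$ be an even smooth probability density with support in $(-1,1)$. Put
\[
v=(Q-Q_0)\one_{\{\rho^2\le|z|\le1/2\}},\qquad\hat v(z)=\int v\big(z(1+g_Nu)\big)\varphi(u)\,du,\qquad Q_1=Q_0+\hat v .
\]
The function $\hat v$ is smooth, with compact support in $\R^*$.

Consider a dyadic shell $\mathcal S_r=\{r\le|z|\le2r\}$ with $r\le1$. The maps $Q$ and $Q_0$ are monotone, so the total variation of $v$ on $\mathcal S_r$ and the two neighbouring shells is at most $Cr$. Therefore, on $\mathcal S_r$,
\[
|v|+|\hat v|\le Cr\eta(r),\qquad|\hat v'|\le\frac{C\eta(r)}{g_N},\qquad\int_{\mathcal S_r}|\hat v'|\le Cr,\qquad\int_{\mathcal S_r}|\hat v-v|\le Cg_Nr^2 .
\]
It follows that
\[
\int_{\mathcal S_r}|z\hat v'|^2\,\n\,dz\le\frac{C\eta(r)r^{2-\alpha}}{g_N},\qquad\int_{\mathcal S_r}|\hat v-v|^2\,\n\,dz\le Cg_N\,\eta(r)r^{2-\alpha}.
\]
Now $\sum_r\eta(r)r^{2-\alpha}\le Cg_N$ and $r\eta(r)\le\rho^\gamma\le Cg_N$. Hence $Q_1$ is admissible and $\|\hat v-v\|_{L^2(\n)}\le Cg_N$. On $\{|z|<\rho^2\}$, the $L^2(\n)$ norm of $Q-Q_0$ is at most $C\rho^{2-\alpha}\le Cg_N$. On $\{|z|>1/2\}$ we have $|Q-Q_0|\le Cg_N|z|$. This proves i).

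The function $H$ is bounded because $\hat v$ has compact support in $\R^*$. It is supported in $[-3/4,3/4]$ for large $N$. A point $z$ contributes to $H(y)$ only if $y$ lies between $Q_0(z)$ and $Q_1(z)$. This forces $|z|\ge|y|/C$, so $|H(y)|\le C|y|^{-\alpha}$. If $|y|\ge C'\rho$ with $C'$ large, it also forces $Q_0(z)=z$ and $|y-z|\le C|z|\eta(z)\le|z|/2$. Then $|z-y|\le C|y|\eta(y)$ and $|H(y)|\le C|y|^{-\alpha}\eta(y)$. For $|y|\le C'\rho$ the factor $\eta(y)$ is bounded below, so this bound holds for all $y$.

Finally, let $a_-=0$. For $z\le-\frac32L\rho$ we have $\hat v(z)\ge0$, because $Q_0\le-L\rho\le Q$ on $(-\infty,-L\rho]$. For $z>-\frac32L\rho$, the value $Q_1(z)$ is an average of values of $Q_0+v$ that are at least $-2L\rho$. Thus $Q_0$ and $Q_1$ are both at least $-2L\rho-N^{-2}$. It follows that $\int_{\R\setminus\cJ}|H|\le C\rho^{-\alpha}N^{-2}=C/N$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

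Take $f\equiv1$ and $\psi\equiv0$. Let $\nu$ be symmetric if $\alpha>1$, and carried by $\R_+$ if $\alpha<1$. Let
\[
\nu(|u|>x)=x^{-\alpha}+x^{-\alpha-\gamma}<1\qquad(x\ge L).
\]
Place the remaining mass either at $0$ or on $\{|u|=L/2\}$; we choose below. Put
\[
h(x)=\nu(|u|>x)-x^{-\alpha},\qquad\Psi_N=N\int(e^{i\rho u}-1)\,\nu(du),
\]
and let $\Psi$ be the characteristic exponent of $S$ at $1$, so that $\E e^{iS_1}=e^\Psi$. Integration by parts gives the improper integral
\[
\Psi_N-\Psi=\int_0^\infty\mathsf k(y)\,Nh(y/\rho)\,dy ,
\]
where $\mathsf k(y)=-\sin y$ if $\alpha>1$ and $\mathsf k(y)=ie^{iy}$ if $\alpha<1$. For $y\ge L\rho$ we have $Nh(y/\rho)=\rho^\gamma y^{-\alpha-\gamma}$. The range $y\le L\rho$ contributes $O(\rho^\varkappa)$. Put $\mathsf c=-1$ if $\alpha>1$ and $\mathsf c=i$ if $\alpha<1$. Then, up to terms $o(g_N)$,
\[
\Psi_N-\Psi=\begin{cases}
\rho^\gamma\int_0^\infty\mathsf k(y)\,y^{-\alpha-\gamma}dy,&\gamma<\varkappa,\\[2pt]
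\mathsf c\,\rho^\varkappa\log(1/\rho),&\gamma=\varkappa,\\[2pt]
\mathsf c\,\rho^\varkappa\int_0^\infty x^{\lceil\alpha\rceil-1}h(x)\,dx,&\gamma>\varkappa,
\end{cases}
\]
where the last case uses dominated convergence. The first integral is nonzero, because $\int_0^\infty y^{-s}\sin y\,dy>0$ for $0<s<2$. The last integral takes different values for the two placements of the remaining mass, and we choose one for which it is nonzero. Thus $|\Psi_N-\Psi|/g_N$ has a positive finite limit.

Since $|e^{ix}-e^{iy}|\le2d(x-y)$, it suffices to bound $|\E e^{iX^{N,1}_1}-\E e^{i\bar X^1_1}|$ from below. There are two cases.

\textbf{Case 1: $\liminf\sqrt N g_N>0$.} Take $b\equiv0$ and $\nu_0=\delta_0$. The two expectations are $e^{(1-1/N)\Psi_N}$ and $e^\Psi$. For large $N$ they differ by at least $cg_N$.

\textbf{Case 2: $g_N=o(N^{-1/2})$.} Take
\[
\nu_0=\tfrac12(\delta_0+\delta_{2\pi}),\qquad b(x,\mu)=\Big|\int e^{iy/2}\mu(dy)\Big| .
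\]
This drift satisfies Assumption \ref{ass:coef} and vanishes on all translates of $\nu_0$. Hence $\bar X^1=X^1_0+S$.

In the finite system all particles have the same drift, namely $|N^{-1}\sum_je^{i(X^j_0-O^j_t)/2}|$. For $t\le1$, its $L^1$ distance to $\zeta_N=|N^{-1}\sum_je^{iX_0^j/2}|$ is at most
\[
C\,\E[1\wedge|\rho U_1|]=O(N^{-1/\alpha}+N^{-1})=o(N^{-1/2}).
\]
The variables $e^{iX_0^j/2}$ are independent symmetric signs, so $\E\zeta_N\sim\sqrt{2/(\pi N)}$ and $\E\zeta_N^2=1/N$. The kicks are independent of the initial values, and $e^{iX_0^1}=1$. Therefore
\[
\E e^{iX^{N,1}_1}=e^{(1-1/N)\Psi_N}\,\E e^{i\zeta_N}+o(N^{-1/2})=e^\Psi\big(1+i\,\E\zeta_N\big)+o(N^{-1/2}).
\]
For large $N$ this differs from $\E e^{i\bar X_1^1}=e^\Psi$ by at least $cN^{-1/2}$. \qed

\end{document}
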